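\documentclass[11pt]{article}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{bbm}
\newcommand{\R}{\mathbb{R}}
\newcommand{\inr}[1]{\langle #1 \rangle}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\cA}{{\cal A}}
\newcommand{\cD}{{\cal D}}
\newcommand{\cF}{{\cal F}}
\newcommand{\cG}{{\cal G}}
\newcommand{\cK}{{\cal K}}
\newcommand{\cT}{{\cal T}}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}
\def \proof {\noindent {\bf Proof.}\ \ }
\def \endproof {{\mbox{}\nolinebreak\hfill\rule{2mm}{2mm}\par\medbreak}}
\def\IND{\mathbbm{1}}

\begin{document}

\title{\bf Locating the smallest singular value of a random matrix without concentration}
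\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $X_1,\dots,X_N$ be independent copies of an isotropic random vector $X$ in $\R^n$, and let $\Gamma$ be the matrix with rows $X_i/\sqrt N$.

We show that if the linear forms $\inr{X,t}$ have bounded moments of order $2+\eta$, or just uniformly integrable squares, then $\lambda_{\min}^2(\Gamma)$ equals the value of an explicit variational problem, up to a vanishing error. No concentration of the Euclidean norm $|X|$, or of any other quadratic form, is assumed. It follows that in this class the Bai-Yin limit holds if and only if $|X|/\sqrt n\to1$ in probability.

We also prove that if $\sup_{t\in S^{n-1}}\E\inr{X,t}^4\le L$, then for all $n$ and $N$, with probability at least $1-e^{-u}$,
$$
\lambda_{\min}(\Gamma)\ge 1-\sqrt{\frac{Ln}{3N}}-42L\sqrt{\frac{1+u}{N}}.
$$
The constant $1/3$ is optimal, and so is the order of the remainder in $N$ and $u$.
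\end{abstract}

\section{Introduction} \label{sec:intro}

How far a tall random matrix is from being singular is a basic question of non-asymptotic random matrix theory. This note deals with matrices whose rows are independent, while the entries within a row may depend on each other in an arbitrary way. Let $X$ be an isotropic random vector in $\R^n$, meaning that $\E XX^T=I$, let $X_1,\dots,X_N$ be independent copies of $X$, and put
$$
\Gamma=\frac{1}{\sqrt N}\sum_{i=1}^N\inr{X_i,\cdot}e_i, \qquad \beta=\frac nN\le 1.
$$
The benchmark for the smallest singular value $\lambda_{\min}(\Gamma)$ is the theorem of Bai and Yin \cite{BY}.

\begin{Theorem} \label{thm:BY}
Suppose that the coordinates of $X$ are independent copies of a fixed centred random variable with variance one and a finite fourth moment. If $n\to\infty$ and $\beta\to\beta_0\in(0,1)$, then $\lambda_{\min}(\Gamma)\to1-\sqrt{\beta_0}$ in probability.
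\end{Theorem}

Tikhomirov \cite{Tik} removed the fourth moment from this statement. For dependent coordinates, Srivastava and Vershynin \cite{SV} found that a lower bound requires information on one-dimensional marginals only. The right orders of magnitude are as follows.

\begin{Theorem} \label{thm:KM}
Assume that $\PP\{|\inr{X,t}|>u\}\le L/u^{2+\eta}$ for all $t\in S^{n-1}$ and $u>0$. Then, with probability at least $1-e^{-n}$,
$$
1-\lambda_{\min}(\Gamma)\lesssim_{\eta,L}
\begin{cases}
\sqrt\beta & \text{if } \eta>2,\\
\sqrt{\beta\log(e/\beta)} & \text{if } \eta=2,\\
\beta^{\eta/(2+\eta)} & \text{if } 0<\eta<2.
\end{cases}
$$
\end{Theorem}

These rates were obtained by Koltchinskii and Mendelson \cite{KM}, with additional logarithmic factors when $\eta\le2$; see also Oliveira \cite{Oli} for the case of four moments. The form above is due to Yaskov \cite{Y1,Y2}, who also showed that the rates are optimal up to constants.

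Theorem \ref{thm:KM} concerns the worst vector in a class, and it is void unless $\beta$ is small. Results that identify the edge of the spectrum at a fixed aspect ratio ask for more. Chafa\"{\i} and Tikhomirov \cite{CT} recover the Bai-Yin limit from uniform integrability of the squared marginals together with a tail condition on $|PX|$ for every orthogonal projection $P$. The local laws of \cite{FMPW,MM} assume optimal concentration of all quadratic forms. Tropp's comparison with a Gaussian matrix \cite{Tr1,Tr2} needs no such hypothesis, but it is one-sided and accurate only to first order in $\sqrt\beta$: for a Gaussian $X$ it bounds $\lambda_{\min}^2(\Gamma)$ by $1-2\sqrt\beta$ rather than by $(1-\sqrt\beta)^2$.

The aim of this note is to show that the hypothesis of Theorem \ref{thm:KM} is already enough to determine $\lambda_{\min}(\Gamma)$, for each individual distribution and at every aspect ratio. The answer is given by the deterministic quantity
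\begin{equation} \label{eq:ell}
\ell=\sup\Bigl\{\lambda\in\R:\ \E\,\frac{XX^T}{1+\inr{X,ZX}/N}\succeq\lambda I+Z^{-1}\ \text{ for some } Z\succ0\Bigr\}.
\end{equation}
We will see that $0\le\ell\le(1-\sqrt\beta)^2$, with equality on the right when $|X|=\sqrt n$.

\begin{Theorem} \label{thm:main}
Let $2<p\le4$ and put $\alpha=1-2/p$. Assume that $X$ is isotropic and that $\E|\inr{X,t}|^p\le L$ for every $t\in S^{n-1}$. Then $1-\ell\le(L+1)\beta^\alpha$, and there is a constant $c$, depending only on $p$ and $L$, such that:
\begin{description}
\item{1.} For every $u>0$, with probability at least $1-e^{-u}$,
$$
\lambda_{\min}^2(\Gamma)\ge\ell-c\,n^{-\alpha^2/2}\beta^\alpha-c\Bigl(\frac uN\Bigr)^\alpha.
$$
\item{2.} The value $\ell$ cannot be improved for any $X$:
$$
\E\bigl|\lambda_{\min}^2(\Gamma)-\ell\bigr|\le c\,n^{-\alpha^2/2}\beta^\alpha+c\Bigl(\frac{\log(eN)}N\Bigr)^\alpha.
$$
\item{3.} If $p=4$ and $\ell>0$, then for every $u>0$, with probability at least $1-e^{-u}$,
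$$
\lambda_{\min}^2(\Gamma)\ge\ell-\frac{40L}{\ell}\sqrt{\frac{1+u}N}.
$$
\end{description}
\end{Theorem}

The tail assumption of Theorem \ref{thm:KM} implies the moment assumption for every $p<2+\eta$, so the whole range $\eta>0$ is covered, and Part 3 covers $\eta>2$. The earlier estimates amount to the inequality $1-\ell\lesssim_L\beta^\alpha$. The error terms above are of smaller order than $\beta^\alpha$ once $n$ is large compared with $u$ and $\log N$.

For a limit theorem no moment beyond the second is needed.

\begin{Theorem} \label{thm:UI}
For each $N$, let $X=X^{(N)}$ be an isotropic vector in $\R^n$, where $n=n(N)\le N$. If the family $\{\inr{X^{(N)},t}^2:N\ge1,\ t\in S^{n-1}\}$ is uniformly integrable, then $\E|\lambda_{\min}^2(\Gamma)-\ell|\to0$ as $N\to\infty$.
\end{Theorem}

\begin{Corollary} \label{cor:shell}
In the setting of Theorem \ref{thm:UI}, let $\beta\to\beta_0\in(0,1)$. Then $\lambda_{\min}(\Gamma)\to1-\sqrt{\beta_0}$ in probability if and only if $|X|/\sqrt n\to1$ in probability.
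\end{Corollary}

Thus, of all the projections that appear in \cite{CT}, only the identity matters. (For the bulk of the spectrum under radial hypotheses, see \cite{Xie}.) Uniform integrability cannot be dropped. If $X$ is uniformly distributed on $\{\sqrt n e_1,\dots,\sqrt n e_n\}$ and $\beta\to\beta_0\in(0,1)$, then $\ell=(1-\sqrt\beta)^2$, but $\Gamma$ has a zero column with probability tending to one.

\vskip0.3cm

The second main result identifies the worst case under a fourth moment assumption. Here Yaskov \cite{Y1} proved that $\lambda_{\min}^2(\Gamma)\ge1-4\sqrt{L\beta}-\sqrt{2Lu/N}$ with probability at least $1-e^{-u}$, which is informative for $\beta<1/(16L)$.

\begin{Theorem} \label{thm:Gordon}
Assume that $X$ is isotropic and that $\E\inr{X,t}^4\le L$ for every $t\in S^{n-1}$. Then for every $u>0$, with probability at least $1-e^{-u}$,
$$
\lambda_{\min}(\Gamma)\ge1-\sqrt{\frac{L\beta}3}-42L\sqrt{\frac{1+u}N}.
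$$
\end{Theorem}

For $L=3$ this is Gordon's inequality for Gaussian matrices (see \cite{DS}), up to the constant in the remainder. The main term is optimal for every $L\ge3$ and every $\beta<3/L$. Indeed, let $X$ be $\sqrt{L/3}$ times a standard Gaussian vector with probability $3/L$, and $0$ otherwise. Then $X$ is isotropic and $\E\inr{X,t}^4=L$. Applying Theorem \ref{thm:BY} to the $(3/L+o(1))N$ nonzero rows gives $\lambda_{\min}(\Gamma)\to1-\sqrt{L\beta_0/3}$. The central limit theorem shows that a remainder of order $\sqrt{u/N}$ is needed, here and in Part 3 of Theorem \ref{thm:main}, already when $n=1$.

We do not claim that the other error terms are optimal. It is natural to expect $\E|\lambda_{\min}^2(\Gamma)-\ell|$ to be of order $N^{-\alpha}$ when $\ell$ is bounded away from zero, but we reach this order only for the lower bound and only for $p=4$. We also leave open the best dependence of the remainders on $L$.

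Formula \eqref{eq:ell} is a rank-one counterpart of Lehner's formula \cite{Leh}, which describes the spectral edge in the sharp matrix concentration inequalities of \cite{BBvH,BvH}. Those inequalities require summands of small norm, and $X_iX_i^T/N$ is not small when $n\sim N$. Our lower bounds follow the row-by-row strategy of \cite{BSS,SV,Y1}, with a matrix in place of the scalar barrier. The shifts in Section \ref{sec:lower} resemble those of \cite{CT}, and the compensated update is a discrete relative of the characteristic flow in \cite{vSW}. The upper bound starts from the classical leave-one-out identity for the resolvent, as in \cite{BZ}. Concentration of $X$ can be avoided for the following reason. If $G$ is a resolvent built from the sample, then $\inr{y,Gy}$ need not concentrate as a function of $y$. It is enough that, for fixed $y$, it concentrates as a function of the sample, and this involves only one-dimensional marginals.

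Finally, some notation. We write $|x|$ for the Euclidean norm, $\|A\|$ for the operator norm and $\preceq$ for the positive semidefinite order; a scalar in a matrix expression stands for a multiple of $I$. The set of positive semidefinite matrices of trace one is denoted by $\cD$. The relation $a\lesssim_{p,L}b$ means that $a\le cb$ for a constant $c$ depending only on $p$ and $L$. Maximizers and eigenvectors are always chosen measurably.

\section{Three main estimates} \label{sec:main-est}

In this section $X$ is an arbitrary isotropic vector; no higher moments are assumed before Section \ref{sec:sharp}. Put
$$
S=\Gamma^T\Gamma=\frac1N\sum_{k=1}^NX_kX_k^T,\qquad \Lambda=\lambda_{\min}^2(\Gamma),
$$
so that $\Lambda$ is the smallest eigenvalue of $S$. For $Z\succeq0$ let
$$
w_Z(x)=\frac1{1+\inr{x,Zx}/N},\qquad \Phi(Z)=\E\,w_Z(X)XX^T.
$$
The map $\Phi$ reverses the order and satisfies $0\preceq\Phi(Z)\preceq I$. Since $\ell$ is the supremum of all $\lambda$ with $\Phi(Z)\succeq\lambda+Z^{-1}$ for some $Z\succ0$, we have $0\le\ell\le1$.

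Let $Y$ be a copy of $X$ that is independent of the sample. Let $\cF_k$ be the $\sigma$-algebra generated by $X_1,\dots,X_k$, let $\cG_k$ be generated by $\cF_k$ and $Y$, and write $\E_k=\E(\,\cdot\,|\cG_k)$. The tails of $X$ enter the first two estimates through the following quantities.

\begin{Definition} \label{def:Theta}
A random variable $M$ is an $a$-sum if $M=\sum_{k=1}^m(d_k-\E_{k-1}d_k)$ for some $m\le N$, where $d_k$ is $\cG_k$-measurable and
$$
0\le d_k\le\frac aN\inr{Y,\rho_kY}\inr{X_k,\rho_k'X_k}
$$
for an $\cF_{k-1}$-measurable $\rho_k\in\cD$ and a $\cG_{k-1}$-measurable $\rho'_k\in\cD$. Set
$$
\Theta(a)=\sup_{M,v}\E\inr{Y,v}^2\min\{1,|M|\},\qquad
\omega(a)=\sup_{t\in S^{n-1}}\E\inr{Y,t}^2\min\Bigl\{1,\frac{a|Y|^2}n\Bigr\},
$$
where the first supremum is over all $a$-sums $M$ and all $\cF_N$-measurable unit vectors $v$.
\end{Definition}

\subsection{A lower bound for a general distribution} \label{sec:lower}

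Both lower bounds rest on a way of absorbing one row into the matrix $Z$ without increasing its expectation.

\begin{Lemma} \label{lem:step}
Let $Z\succ0$, let $\xi:\R^n\to[0,b]$ satisfy $\xi\le w_Z$, and put $B=\E\,\xi(X)XX^T$. There are a deterministic matrix $Z^+\succ0$ with $|Z^+y|\le2|Zy|$ for all $y$, and matrices $Z'\succ0$ and $D$ that are functions of $X$, such that
\begin{align}
&0\preceq D\preceq\frac bNZ^+XX^TZ^+,\qquad Z'\preceq Z+\E D-D, \label{eq:step1}\\
&(Z')^{-1}\preceq Z^{-1}+\frac{XX^T-B}N+\frac{2b^2\|Z\|}{N^2}. \label{eq:step2}
\end{align}
\end{Lemma}

\proof
Put $\gamma=b\|Z\|/N$ and $B_1=B/(N(1+\gamma))$, and define
$$
Z^+=Z+ZB_1Z,\qquad D=\frac{\xi(X)}{N(1+\gamma)}Z^+XX^TZ^+,\qquad Z'=Z^+-D.
$$
Since $B\preceq b$, we have $\|Z\|\|B_1\|\le\gamma/(1+\gamma)$. Hence $|Z^+y|\le2|Zy|$ and $Z^+\preceq(1+\gamma)Z$. With $P=Z^{1/2}B_1Z^{1/2}$,
$$
\E D=Z^+B_1Z^+=Z^{1/2}P(I+P)^2Z^{1/2}\succeq Z^{1/2}PZ^{1/2}=Z^+-Z,
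$$
which proves \eqref{eq:step1}.

Next, $\xi/(1+\gamma)\le w_Z/(1+\gamma)\le w_{Z^+}$. By the Sherman-Morrison formula,
$$
Z'\succeq Z^+-\frac{w_{Z^+}(X)}NZ^+XX^TZ^+=\Bigl((Z^+)^{-1}+\frac{XX^T}N\Bigr)^{-1}\succ0.
$$
The inequality $(I+P)^{-1}\preceq I-P+P^2$ gives $(Z^+)^{-1}\preceq Z^{-1}-B_1+B_1ZB_1$. Each of the matrices $B/N-B_1=\gamma B_1$ and $B_1ZB_1$ has norm at most $b^2\|Z\|/N^2$, and \eqref{eq:step2} follows.
\endproof

\begin{Theorem} \label{thm:lower}
For every $\kappa>0$,
$$
\E\Lambda\ge\ell-2\kappa-\frac{2\sqrt n}{N\kappa}-\Theta\Bigl(\frac{4\beta}{\kappa^2}\Bigr).
$$
\end{Theorem}

\proof
Fix $\lambda<\ell$ and $Z\succ0$ with $\Phi(Z)\succeq\lambda+Z^{-1}$. The matrix $Z_0=(Z^{-1}+\kappa)^{-1}\preceq Z$ satisfies
\begin{equation} \label{eq:start}
\Phi(Z_0)-Z_0^{-1}\succeq\lambda-\kappa,\qquad \tr Z_0\le n/\kappa.
\end{equation}
Suppose that the $\cF_{k-1}$-measurable matrix $Z_{k-1}\succ0$ has been defined. Let $\eps_k\ge0$ be the smallest number for which $\tilde Z_k=(Z_{k-1}^{-1}+\eps_k)^{-1}$ satisfies $\tr\tilde Z_k^2\le n/\kappa^2$. Apply Lemma \ref{lem:step}, conditionally on $\cF_{k-1}$, to the matrix $\tilde Z_k$ and the vector $X_k$, with $\xi=w_{\tilde Z_k}$ and $b=1$. Call the resulting matrices $Z_k^+$, $D_k$ and $Z_k=Z'$.

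Summing \eqref{eq:step2} over $k$ and using $\|\tilde Z_k\|\le\sqrt n/\kappa$, we get
\begin{equation} \label{eq:sum}
0\prec Z_N^{-1}\preceq Z_0^{-1}+S-\frac1N\sum_{k=1}^N\Phi(\tilde Z_k)+\sum_{k=1}^N\eps_k+\frac{2\sqrt n}{N\kappa}.
\end{equation}

Consider the shifts first. By the minimality of $\eps_k$,
$$
\tr Z_{k-1}-\tr\tilde Z_k=\int_0^{\eps_k}\tr(Z_{k-1}^{-1}+s)^{-2}\,ds\ge\frac{n\eps_k}{\kappa^2},
$$
while $\E\tr Z_k\le\E\tr\tilde Z_k$ by \eqref{eq:step1}. Therefore $\E\sum_k\eps_k\le(\kappa^2/n)\tr Z_0\le\kappa$.

To compare $\Phi(\tilde Z_k)$ with $\Phi(Z_0)$, put $d_j=\inr{Y,D_jY}/N$ and $M_k=\sum_{j<k}(d_j-\E_{j-1}d_j)$. By \eqref{eq:step1}, $0\le d_j\le\inr{Z_j^+Y,X_j}^2/N^2$, and $\tr(Z_j^+)^2\le4n/\kappa^2$. Thus $M_k$ is a $(4\beta/\kappa^2)$-sum: take $\rho_j$ proportional to $(Z_j^+)^2$, and let $\rho_j'$ be the orthogonal projection onto a line containing $Z_j^+Y$. Since $\tilde Z_j\preceq Z_{j-1}$, \eqref{eq:step1} also gives
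$$
\inr{Y,\tilde Z_kY}/N\le\inr{Y,Z_0Y}/N-M_k.
$$
The function $s\mapsto1/(1+s)$ is decreasing and $1$-Lipschitz on $\R_+$, with values in $[0,1]$. Hence $w_{\tilde Z_k}(Y)\ge w_{Z_0}(Y)-\min\{1,|M_k|\}$, and so $\Phi(\tilde Z_k)\succeq\Phi(Z_0)-\theta_k$, where
$$
\theta_k=\max_{v\in S^{n-1}}\E\bigl(\inr{Y,v}^2\min\{1,|M_k|\}\,\big|\,\cF_N\bigr),\qquad \E\theta_k\le\Theta(4\beta/\kappa^2).
$$
Together with \eqref{eq:start} and \eqref{eq:sum}, this shows that
$$
\Lambda\ge\lambda-\kappa-\sum_{k=1}^N\eps_k-\frac1N\sum_{k=1}^N\theta_k-\frac{2\sqrt n}{N\kappa}.
$$
Take expectations and let $\lambda\uparrow\ell$.
\endproof

\subsection{A matching upper bound} \label{sec:upper}

In the opposite direction, if the spectrum stays to the right of $z$, then the mean resolvent at $z$ is almost admissible in \eqref{eq:ell}. Let $S'=S-X_NX_N^T/N$ and let $\Lambda'$ be its smallest eigenvalue.

\begin{Theorem} \label{thm:upper}
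Let $z\ge0$ and $\kappa>0$ satisfy $z+2\kappa\le1$, and put $\delta=\PP\{\Lambda'<z+\kappa\}$ and $a=\beta/\kappa^2$. Then $z\le\ell+\Delta(1-\ell)$, where
$$
\Delta=\frac{\Theta(a)+\omega(a\delta)+3\sqrt\delta}\kappa+\frac1{N\kappa^2}.
$$
\end{Theorem}

\proof
We may assume that $\Delta<1$, and then $\delta<1$. Consider the events $\cA=\{\Lambda\ge z+\kappa\}$ and $\cA'=\{\Lambda'\ge z+\kappa\}\subset\cA$. Let $G=(S-z)^{-1}$ on $\cA$ and $G'=(S'-z)^{-1}$ on $\cA'$, and set both matrices equal to $0$ elsewhere. Then $0\preceq G,G'\preceq1/\kappa$ and $\bar G=\E G'\succ0$. We claim that
\begin{equation} \label{eq:Dyson}
\bigl\|(\Phi(\bar G)-z)\bar G-I\bigr\|\le\Delta.
\end{equation}

By symmetry, $\PP(\cA)I=\E(S-z)G=\E X_NX_N^TG-z\E G$. On $\cA'$, the Sherman-Morrison formula gives
$$
G=G'-\frac{w_{G'}(X_N)}NG'X_NX_N^TG',\qquad X_N^TG=w_{G'}(X_N)X_N^TG'.
$$
Since $X_N$ is independent of $G'$, it follows that
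\begin{align*}
(\Phi(\bar G)-z)\bar G-I={}&-\PP(\cA^c)I+z(\E G-\bar G)-\E X_NX_N^TG\IND_{(\cA')^c}\\
&-\E\bigl(w_{G'}(Y)-w_{\bar G}(Y)\bigr)YY^TG'.
\end{align*}
The first term has norm at most $\delta$, and the second at most $1/(N\kappa^2)+\delta/\kappa$. For the third, let $t,v\in S^{n-1}$. By independence, $\E\inr{X_N,t}^2\IND_{(\cA')^c}=\delta$. By symmetry,
$$
\E\inr{X_N,Gv}^2=\E\inr{v,GSGv}=\E\inr{v,(G+zG^2)v}\le1/\kappa^2.
$$
So the third term has norm at most $\sqrt\delta/\kappa$, by the Cauchy-Schwarz inequality. Together the three contribute at most $3\sqrt\delta/\kappa+1/(N\kappa^2)$.

For the last term, define
$$
\phi=\frac1N\max_{|x|\le|Y|/\kappa}\bigl(2\inr{Y,x}-\inr{x,(S'-z)x}\bigr).
$$
On $\cA'$ the maximum is attained at $x=G'Y$, so that $\phi=\inr{Y,G'Y}/N$ there. Everywhere, $0\le\phi\le(2\kappa+z)|Y|^2/(N\kappa^2)\le a|Y|^2/n$. Hence
$$
0\le\E_0\phi-\inr{Y,\bar GY}/N\le a\delta|Y|^2/n.
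$$
For $k<N$, let $\phi_k$ be defined like $\phi$, but with the $k$-th summand removed from $S'$. Let $v_k$ be a unit vector parallel to a maximizer for $\phi_k$. Neither $\phi_k$ nor $v_k$ depends on $X_k$, and
$$
0\le\phi_k-\phi\le\frac aN\cdot\frac{|Y|^2}n\inr{X_k,v_k}^2.
$$
Put $d_k=\E_k(\phi_k-\phi)$. Since $\E_k\phi_k=\E_{k-1}\phi_k$, we have $d_k-\E_{k-1}d_k=\E_{k-1}\phi-\E_k\phi$. Therefore $M=\E_0\phi-\phi$ is an $a$-sum, with $\rho_k=I/n$ and $\rho_k'=\E_{k-1}v_kv_k^T$. On $\cA'$,
$$
|w_{G'}(Y)-w_{\bar G}(Y)|\le\min\{1,|M|\}+\min\{1,a\delta|Y|^2/n\}.
$$
Moreover, if $t,v\in S^{n-1}$ and $v'$ is a unit vector parallel to $G'v$, then
$$
|\inr{Y,t}\inr{Y,G'v}|\le\frac{\IND_{\cA'}}{2\kappa}\bigl(\inr{Y,t}^2+\inr{Y,v'}^2\bigr).
$$
So the last term has norm at most $(\Theta(a)+\omega(a\delta))/\kappa$, and \eqref{eq:Dyson} is proved.

Put $T=\Phi(\bar G)-z\preceq1-z$. The symmetric matrix $\bar G^{1/2}T\bar G^{1/2}$ is similar to $T\bar G$, so its eigenvalues are at least $1-\Delta$. Thus $(1-\Delta)\bar G^{-1}\preceq T\preceq1-z$, and
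$$
\Phi(\bar G)-\bar G^{-1}\succeq z-\Delta\bar G^{-1}\succeq z-\frac{\Delta(1-z)}{1-\Delta}=\frac{z-\Delta}{1-\Delta}.
$$
Hence $\ell\ge(z-\Delta)/(1-\Delta)$, which is the assertion.
\endproof

\subsection{A sharp lower bound} \label{sec:sharp}

When four moments are available, the loss caused by the shifts in Theorem \ref{thm:lower} can be avoided. Fix a measurable function $\sigma:\R^n\to[0,s]$ such that $\Sigma=\E\,\sigma(X)XX^T\succeq s_0$ for some $s_0>0$. Define
$$
B_\sigma=\E\bigl(2\sigma(X)-\sigma^2(X)\bigr)XX^T,\qquad
\cT(Z)=\frac1N\E\,\sigma^2(X)\inr{X,ZX}XX^T.
$$
The map $\cT$ is linear and preserves the order.

\begin{Theorem} \label{thm:sharp}
Assume that $\E\inr{X,t}^4\le L$ for every $t\in S^{n-1}$. If $B_\sigma-\cT(Z_0)-Z_0^{-1}\succeq\lambda$ for some $Z_0\succ0$, then for every $u>0$, with probability at least $1-e^{-u}$,
$$
\Lambda\ge\lambda-\frac{40Ls^2}{s_0}\sqrt{\frac{1+u}N}.
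$$
\end{Theorem}

The proof needs two lemmas. The first takes the place of the shifts, and it costs nothing.

\begin{Lemma} \label{lem:stable}
For every $Z\succ0$ and $\tau>0$ there is a matrix $\tilde Z\succ0$, depending measurably on $Z$, such that $\tilde Z^{-1}+\tau\cT(\tilde Z)\preceq Z^{-1}+\tau\cT(Z)$ and
$$
\|\tilde Z\|^2\le\frac N{\tau s_0^2},\qquad \E\,\sigma^2(X)|\tilde ZX|^4\le\frac{N^2}{\tau^2s_0^2}.
$$
\end{Lemma}

\proof
Put $C=Z^{-1}+\tau\cT(Z)$. The set $\{W\succ0:W^{-1}+\tau\cT(W)\preceq C\}$ is nonempty and convex. It is also closed, because its elements satisfy $W\succeq C^{-1}$. Let $\tilde Z$ be its unique element of least Hilbert-Schmidt norm. Set $V=\sigma^{1/2}(X)\tilde Z^{1/2}X$ and consider the operator
$$
\cK(R)=\frac\tau N\E\inr{V,RV}VV^T=\tau\tilde Z^{1/2}\,\cT(\tilde Z^{1/2}R\tilde Z^{1/2})\,\tilde Z^{1/2}
$$
on symmetric matrices. It is self-adjoint for the trace inner product, with quadratic form $(\tau/N)\E\inr{V,RV}^2$. This form does not decrease when $R$ is replaced by $(R^2)^{1/2}$. Hence the largest eigenvalue $\mu$ of $\cK$ has a nonzero eigenvector $R\succeq0$.

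Suppose that $\mu>1$, and let $W=\tilde Z^{1/2}(I-\eps R)\tilde Z^{1/2}$. For small $\eps>0$,
$$
\tilde Z^{1/2}\bigl(W^{-1}+\tau\cT(W)-\tilde Z^{-1}-\tau\cT(\tilde Z)\bigr)\tilde Z^{1/2}=(I-\eps R)^{-1}-I-\eps\mu R\preceq0.
$$
Since $0\prec W\preceq\tilde Z$ and $W\ne\tilde Z$, this contradicts the choice of $\tilde Z$. Therefore $\mu\le1$.

Now test $\cK$ on $R_0=\E VV^T=\tilde Z^{1/2}\Sigma\tilde Z^{1/2}$. As $\E\inr{V,R_0V}=\tr R_0^2$,
$$
(\tr R_0^2)^2\le\E\inr{V,R_0V}^2\le\frac N\tau\tr R_0^2.
$$
Thus $\tr R_0^2\le N/\tau$ and $\E\inr{V,R_0V}^2\le N^2/\tau^2$. Both estimates follow, because $R_0\succeq s_0\tilde Z$ and $\inr{V,R_0V}\ge s_0\sigma(X)|\tilde ZX|^2$.
\endproof

The second lemma is a function-valued version of the familiar fact that sums of nonnegative variables have subgaussian lower tails (see, e.g., \cite{Mau}). Below, $\|\cdot\|_2$ and $(\cdot,\cdot)$ refer to $L_2(P)$, where $P$ is the law of $X$, and $f_+=\max\{f,0\}$.

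\begin{Lemma} \label{lem:Hilbert}
Let $\nu>0$, and let $\phi_k$ be nonnegative $\cF_k$-measurable random elements of $L_2(P)$ with $\E_{k-1}\|\phi_k\|_2^2\le\nu$. Put $h_k=\sum_{j\le k}(\E_{j-1}\phi_j-\phi_j)$. Then, with probability at least $1-e^{-u}$, $\|(h_N)_+\|_2^2\le\nu N(8u+2)$.
\end{Lemma}

\proof
Fix $k$ and write $h=h_{k-1}$, $m=\E_{k-1}\phi_k$ and $f=(h+m)_+$. Since $\phi_k\ge0$, we have $(h_k)_+=(f-\phi_k)_+$. Put $J=\|f\|_2^2-\|(h_k)_+\|_2^2\ge0$. Pointwise,
$$
2f\phi_k-\phi_k^2\le f^2-(f-\phi_k)_+^2\le2f\phi_k,
$$
so $\E_{k-1}J\ge2(f,m)-\nu$ and $\E_{k-1}J^2\le4\nu\|f\|_2^2$. Using $e^{-x}\le1-x+x^2/2$ for $x\ge0$, we obtain for every $\theta>0$
$$
\E_{k-1}\exp\bigl(\theta\|(h_k)_+\|_2^2\bigr)\le\exp\Bigl(\theta\bigl(\|f\|_2^2-2(f,m)+\nu\bigr)+2\theta^2\nu\|f\|_2^2\Bigr).
$$
At points where $f>0$ we have $h>-m$, and so $f^2-2fm=h^2-m^2\le h_+^2$. Also $\|f\|_2^2\le2\|h_+\|_2^2+2\nu$. The right-hand side is therefore at most
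$$
\exp\bigl((\theta+4\nu\theta^2)(\|h_+\|_2^2+\nu)\bigr).
$$
The numbers $\theta_k=1/(4\nu(N+k))$ satisfy $\theta_k+4\nu\theta_k^2\le\theta_{k-1}$. By iteration,
$$
\E\exp\bigl(\theta_N\|(h_N)_+\|_2^2\bigr)\le\exp\Bigl(\nu\sum_{k=0}^{N-1}\theta_k\Bigr)\le e^{1/4},
$$
and Markov's inequality completes the proof.
\endproof

\noindent{\bf Proof of Theorem \ref{thm:sharp}.}
Put $\tau_k=1-k/N$. Given $Z_{k-1}$, let $\tilde Z_k$ be obtained from it by Lemma \ref{lem:stable} with $\tau=\tau_{k-1}$. Then apply Lemma \ref{lem:step} to $\tilde Z_k$ and $X_k$, with $\xi=\min\{2\sigma,w_{\tilde Z_k}\}$ and $b=2s$. This produces $Z_k^+$, $D_k$ and $Z_k=Z'$.

For every $w>0$, both $w$ and $2\sigma$ are at least $2\sigma-\sigma^2/w$. Hence the matrix $B$ of Lemma \ref{lem:step} satisfies $B\succeq B_\sigma-\cT(\tilde Z_k)$. Define
$$
F_k=Z_k^{-1}+\tau_k\cT(Z_k)-\tau_kB_\sigma.
$$
Use \eqref{eq:step2} for the first term and \eqref{eq:step1} for the second, and then Lemma \ref{lem:stable} to pass from $\tilde Z_k$ to $Z_{k-1}$. The result is
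$$
F_k\preceq F_{k-1}+\frac{X_kX_k^T}N+\frac{8s^2\|\tilde Z_k\|}{N^2}+\tau_k\cT(\E_{k-1}D_k-D_k).
$$
We have $F_0\preceq-\lambda$, $F_N=Z_N^{-1}\succ0$ and $\|\tilde Z_k\|\le N/(s_0\sqrt{N-k+1})$. Summing over $k$,
\begin{equation} \label{eq:sharp-sum}
S\succeq\lambda-\frac{16s^2}{s_0\sqrt N}-\cT(H),\qquad H=\sum_{k=1}^N\tau_k(\E_{k-1}D_k-D_k).
\end{equation}

Set $\phi_k(y)=\tau_k\sigma^2(y)\inr{y,D_ky}/N$, and let $h_N$ be as in Lemma \ref{lem:Hilbert}. For every $t\in S^{n-1}$,
$$
\inr{t,\cT(H)t}=\int h_N(y)\inr{y,t}^2\,dP(y)\le\sqrt L\,\|(h_N)_+\|_2.
$$
By \eqref{eq:step1}, $0\le\phi_k(y)\le2s^2\tau_k\sigma(y)\inr{Z_k^+y,X_k}^2/N^2$. The fourth moment assumption, the inequality $|Z_k^+y|\le2|\tilde Z_ky|$ and Lemma \ref{lem:stable} now give
$$
\E_{k-1}\|\phi_k\|_2^2\le\frac{64Ls^4\tau_k^2}{N^4}\int\sigma^2(y)|\tilde Z_ky|^4\,dP(y)\le\frac{64Ls^4}{s_0^2N^2}.
$$
By Lemma \ref{lem:Hilbert} and \eqref{eq:sharp-sum}, with probability at least $1-e^{-u}$,
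$$
\Lambda\ge\lambda-\frac{s^2}{s_0\sqrt N}\bigl(16+8L\sqrt{8u+2}\bigr).
$$
The theorem follows, since $L\ge1$ and $16+8\sqrt8<40$.
\endproof

\section{The smallest singular value of a random matrix} \label{sec:smallest}

It remains to estimate $\Theta$, $\omega$ and the fluctuations of $\Lambda$. Removing the $k$-th summand from $S$ decreases the smallest eigenvalue by an amount between $0$ and $\inr{X_k,t_k}^2/N$, where $t_k$ is a corresponding unit eigenvector of the reduced matrix and so does not depend on $X_k$. Arguing as for $\phi$ in the proof of Theorem \ref{thm:upper}, we can write
\begin{equation} \label{eq:Doob}
\Lambda-\E\Lambda=\sum_{k=1}^N(d_k-\E_{k-1}d_k),\qquad 0\le d_k\le\frac{\inr{X_k,\rho_kX_k}}N,
\end{equation}
with $\cF_k$-measurable $d_k$ and $\cF_{k-1}$-measurable $\rho_k\in\cD$. The same holds for $\Lambda'$, with $N-1$ terms. Moreover,
\begin{equation} \label{eq:means}
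\E\Lambda-1/N\le\E\Lambda'\le\E\Lambda\le1.
\end{equation}
We will also use the fact that for $\rho\in\cD$, the form $\inr{X,\rho X}$ is a convex combination of the squares $\inr{X,t}^2$, $t\in S^{n-1}$.

\vskip0.3cm
\noindent{\bf Proof of Theorem \ref{thm:main}.}
Put $r=p/2\in(1,2]$. Then $1/\alpha$ is the exponent conjugate to $r$, and $r\alpha=r-1=\alpha/(1-\alpha)$. By convexity, $\E\inr{X,\rho X}^r\le L$ for every $\rho\in\cD$.

The von Bahr-Esseen inequality \cite{vBE} states that $\E|\sum\xi_k|^r\le2\sum\E|\xi_k|^r$ for martingale differences $\xi_k$ and $1\le r\le2$. Also, $\E|d_k-\E_{k-1}d_k|^r\le2\E d_k^r$ when $d_k\ge0$. Therefore every $a$-sum satisfies $\E|M|^r\le4L^2(aN^{-\alpha})^r$, and \eqref{eq:Doob} gives
\begin{equation} \label{eq:fluct}
\E|\Lambda-\E\Lambda|\lesssim_{p,L}N^{-\alpha}.
\end{equation}
By H\"older's inequality and the bound $\min\{1,x\}^{1/\alpha}\le x^r$,
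\begin{equation} \label{eq:moduli}
\Theta(a)\lesssim_{p,L}(aN^{-\alpha})^{r-1},\qquad \omega(a)\le La^{r-1}.
\end{equation}
Taking $Z=\beta^{-\alpha}I$ in \eqref{eq:ell}, we find that $1-\ell\le\omega(\beta^{1-\alpha})+\beta^\alpha\le(L+1)\beta^\alpha$.

Since $e^{-x}\le1-x+x^r$ for $x\ge0$, \eqref{eq:Doob} implies that $\E e^{-\theta(\Lambda-\E\Lambda)}\le\exp(L\theta^rN^{1-r})$ for $\theta>0$. The choice $\theta=N(u/N)^{1/r}$ yields
\begin{equation} \label{eq:tail}
\PP\bigl\{\Lambda<\E\Lambda-(L+1)(u/N)^\alpha\bigr\}\le e^{-u},
\end{equation}
and the same is true of $\Lambda'$.

Set $\eps=n^{-\alpha^2/2}$ and $\kappa_0=\eps\beta^\alpha$. A direct computation, using $\alpha\le1/2$ and $\beta\le1$, shows that
\begin{equation} \label{eq:param}
\Bigl(\frac{\beta N^{-\alpha}}{\kappa_0^2}\Bigr)^{r-1}=\eps\kappa_0,\qquad \eps\kappa_0\ge N^{-1/2},\qquad N\kappa_0^2\ge n^{3/4}.
\end{equation}

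\noindent 1. By \eqref{eq:moduli} and \eqref{eq:param}, Theorem \ref{thm:lower} with $\kappa=\kappa_0$ gives $\ell-\E\Lambda\lesssim_{p,L}\kappa_0$. Now apply \eqref{eq:tail}.

\noindent 2. Let $\kappa=\kappa_0+(L+1)(\log(eN)/N)^\alpha$ and $z=\E\Lambda-3\kappa$. We claim that $z-\ell\lesssim_{p,L}\kappa_0$. This is clear if $z<0$, so let $z\ge0$. As $\kappa\ge1/N$, \eqref{eq:means} shows that $z+2\kappa\le1$ and $z+\kappa\le\E\Lambda'-\kappa$. Thus Theorem \ref{thm:upper} applies, and $\delta\le1/N$ by \eqref{eq:tail}. By \eqref{eq:moduli} and \eqref{eq:param}, $\Delta\lesssim_{p,L}\eps$. Hence
$$
z-\ell\le\Delta(1-\ell)\lesssim_{p,L}\eps\beta^\alpha=\kappa_0,
$$
as claimed. Together with Part 1 we have $|\E\Lambda-\ell|\lesssim_{p,L}\kappa$, and \eqref{eq:fluct} completes the proof.

\noindent 3. Let $0<\lambda<\ell$, choose $Z_0\succ0$ with $\Phi(Z_0)\succeq\lambda+Z_0^{-1}$, and take $\sigma=w_{Z_0}$. Then $B_\sigma-\cT(Z_0)=\Sigma=\Phi(Z_0)$. So Theorem \ref{thm:sharp} applies with $s=1$ and $s_0=\lambda$, and it remains to let $\lambda\uparrow\ell$.
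\endproof

\noindent{\bf Proof of Theorem \ref{thm:UI}.}
Put
$$
\psi(R)=\sup_N\sup_{\rho\in\cD}\E\inr{X,\rho X}\IND_{\{\inr{X,\rho X}>R\}}.
$$
Since $x\IND_{\{x>R\}}\le2(x-R/2)_+$, and the latter function is convex, $\psi(R)\to0$ as $R\to\infty$. For every random variable $f\in[0,1]$ and every $\cF_N$-measurable unit vector $v$,
\begin{equation} \label{eq:UI}
\E\inr{Y,v}^2f\le R\,\E f+\psi(R).
\end{equation}
In particular, $\omega(a)\to0$ as $a\to0$, uniformly in $N$.

In an $a$-sum, split each $d_k$ according to whether or not both quadratic forms in Definition \ref{def:Theta} are at most $R$. The first part is bounded by $aR^2/N$, and the second has mean at most $2a\psi(R)/N$. By the orthogonality of martingale differences,
$$
\E|M|\le\frac{aR^2}{\sqrt N}+4a\psi(R).
$$
So $\E|M|\to0$ as $N\to\infty$, uniformly over $a$-sums with bounded $a$, and \eqref{eq:UI} shows that $\Theta(a)\to0$ in the same sense. The same truncation in \eqref{eq:Doob} gives $\E|\Lambda-\E\Lambda|\to0$ and $\E|\Lambda'-\E\Lambda'|\to0$.

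Fix $\kappa>0$. Theorem \ref{thm:lower} gives $\E\Lambda\ge\ell-2\kappa-o(1)$. If $z=\E\Lambda-3\kappa\ge0$, apply Theorem \ref{thm:upper}. Here $\delta\to0$ by \eqref{eq:means}, and hence $\Delta\to0$. So in all cases $\E\Lambda\le\ell+3\kappa+o(1)$. The theorem follows because $\kappa$ is arbitrary.
\endproof

\noindent{\bf Proof of Corollary \ref{cor:shell}.}
Suppose that $\Phi(Z)\succeq\lambda+Z^{-1}$, and put $Q=\inr{X,ZX}/N$ and $m=\E Q=\tr Z/N$. Taking the trace against $Z/N$ gives $\lambda m+\beta\le\E\,Q/(1+Q)$, which can be rewritten as
\begin{equation} \label{eq:Jensen}
\lambda\le\frac1{1+m}-\frac\beta m-\frac1{m(1+m)^2}\,\E\frac{(Q-m)^2}{1+Q}.
\end{equation}
The supremum of $1/(1+m)-\beta/m$ over $m>0$ is $(1-\sqrt\beta)^2$. For $\beta<1$ it is attained only at $m=\sqrt\beta/(1-\sqrt\beta)$. Hence $\ell\le(1-\sqrt\beta)^2$ for every isotropic vector, and scalar matrices $Z$ show that equality holds when $|X|=\sqrt n$.

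Put $m_0=\sqrt{\beta_0}/(1-\sqrt{\beta_0})$. By \eqref{eq:UI}, if $Q\to m_0$ in probability, then
\begin{equation} \label{eq:Phi-limit}
\bigl\|\Phi(Z)-(1+m_0)^{-1}I\bigr\|\to0.
\end{equation}
If $|X|^2/n\to1$ in probability, this applies to $Z=(m_0/\beta)I$ and shows that $\ell\to(1-\sqrt{\beta_0})^2$. Theorem \ref{thm:UI} then gives the Bai-Yin limit.

Conversely, suppose that the Bai-Yin limit holds. By Theorem \ref{thm:UI}, there are admissible pairs $(\lambda,Z)$ with $\lambda\to(1-\sqrt{\beta_0})^2$. Then \eqref{eq:Jensen} forces $m\to m_0$ and $\E(Q-m)^2/(1+Q)\to0$, so that $Q\to m_0$ in probability. By \eqref{eq:Phi-limit},
$$
Z^{-1}\preceq\Phi(Z)-\lambda\preceq\beta_0/m_0+o(1).
$$
Thus $Z\succeq\zeta$ for some numbers $\zeta\to m_0/\beta_0$. The random variable $Q-\zeta|X|^2/N$ is nonnegative and has mean $m-\zeta\beta\to0$. Therefore $\zeta|X|^2/N\to m_0$ in probability, which means that $|X|^2/n\to1$.
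\endproof

Theorem \ref{thm:Gordon} will be derived from Theorem \ref{thm:sharp} with a constant function $\sigma$. The constant $1/3$ comes from the following choice of $Z_0$, which in general is not a scalar matrix.

\begin{Lemma} \label{lem:third}
If $\E\inr{X,t}^4\le L$ for every $t\in S^{n-1}$, then there is a matrix $Z\succ0$ such that
$$
Z^{-1}+\E\inr{X,ZX}XX^T\preceq2\sqrt{L/3}\,(\sqrt n+3).
$$
\end{Lemma}

\proof
Put $K=L/3$. Let $A\succeq0$, and let $g$ be a centred Gaussian vector with covariance $A$, independent of $X$. Then
\begin{equation} \label{eq:Gauss}
\E\inr{X,AX}^2=\tfrac13\E\inr{X,g}^4\le K\,\E|g|^4=K\bigl((\tr A)^2+2\tr A^2\bigr).
\end{equation}
The function
$$
F(Z,\rho)=\tr(\rho Z^{-1})+\E\inr{X,ZX}\inr{X,\rho X}
$$
is continuous, convex in $Z\succ0$ and affine in $\rho$, and $\cD$ is convex and compact. By the minimax theorem \cite{Sion}, $\inf_Z\max_\rho F=\max_\rho\inf_ZF$. It is therefore enough to show that $\inf_ZF(Z,\rho)<2\sqrt K(\sqrt n+3)$ for each $\rho\in\cD$.

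Put $T=\tr\rho^{1/2}$ and $\gamma=\|\rho\|$. Take $Z=c(\rho^{1/2}+\eps)$ and let $\eps\downarrow0$. By the Cauchy-Schwarz inequality, \eqref{eq:Gauss} and the bound $\tr\rho^2\le\gamma$,
$$
\inf_ZF(Z,\rho)\le\inf_{c>0}\Bigl(\frac Tc+cK\sqrt{1+2\gamma}\,\sqrt{T^2+2}\Bigr)\le2\sqrt K\,(1+2\gamma)^{1/4}(T+1).
$$
Separating the largest eigenvalue of $\rho$ from the others gives $T\le1+\sqrt{n(1-\gamma)}$. Since $(1+2\gamma)(1-\gamma)^2\le1$,
$$
(1+2\gamma)^{1/4}(T+1)\le\sqrt n+2\cdot3^{1/4}<\sqrt n+3.
$$
\endproof

\noindent{\bf Proof of Theorem \ref{thm:Gordon}.}
Let $s=1-\sqrt{L/(3N)}\,(\sqrt n+3)$. We may assume that $s>0$, as otherwise the asserted bound is negative. Take $\sigma\equiv s$, so that $s_0=s$ and $B_\sigma=2s-s^2$. Let $Z_0=(\sqrt N/s)Z$, with $Z$ as in Lemma \ref{lem:third}. Then $Z_0^{-1}+\cT(Z_0)\preceq2s(1-s)$, and hence
$$
B_\sigma-\cT(Z_0)-Z_0^{-1}\succeq s^2.
$$
Put $d=40L\sqrt{(1+u)/N}$. By Theorem \ref{thm:sharp}, $\Lambda\ge s(s-d)$ with probability at least $1-e^{-u}$, and on this event $\lambda_{\min}(\Gamma)\ge s-d$. It remains to note that $3\sqrt{L/3}\le2L$.
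\endproof

\begin{Remark}
The same proof works with any other bound in place of Lemma \ref{lem:third}. Suppose, for example, that in addition to the fourth moment assumption one has $\E|X|^2XX^T\preceq\mu n$. Taking $Z=(\mu n)^{-1/2}I$ shows that with probability at least $1-e^{-u}$,
$$
\lambda_{\min}(\Gamma)\ge1-\sqrt{\mu\beta}-40L\sqrt{\frac{1+u}N}.
$$
In particular, every isotropic vector on the sphere of radius $\sqrt n$ with bounded fourth moments of its marginals satisfies Gordon's inequality with the exact Bai-Yin main term $1-\sqrt\beta$.
\end{Remark}

\end{document}
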